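\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{K\!K}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Infinite K-area, soft $C^*$-algebras and the Rosenberg index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hanke, building on work of Hanke and Schick, says that rational $K$-homology classes of infinite $K$-area have non-zero index in the $K$-theory of the maximal group $C^*$-algebra.

We give a short direct proof. The $K$-theory classes of all sufficiently flat Hilbert module bundles are induced from one explicit almost projection over a finitely generated $C^*$-algebra, and the theorem follows from the continuity of $K_0$. No infinite product of bundles or of algebras is needed.
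\end{abstract}

\maketitle

\section{Introduction and summary}

Twisted Dirac operators obstruct positive scalar curvature on a closed spin manifold $M$ in two ways. Gromov and Lawson \cite{GL} twist with bundles of arbitrarily small curvature, an idea which led to Gromov's notion of $K$-area \cite{Gromov}. Rosenberg \cite{Rosenberg} twists with a single flat bundle whose fibre is the group $C^*$-algebra of $\pi=\pi_1(M)$. Hanke and Schick \cite{HS1,HS2} connected the two methods by showing that enlargeable spin manifolds have non-zero Rosenberg index.

The general form of this connection is the main result of \cite{Hanke}, restated as Theorem \ref{main} below: for any closed connected manifold $M$, a class $h\in K_0(M)\otimes\Q$ of infinite $K$-area has non-zero index $\alpha(h)\in K_0(C^*_{max}\pi)\otimes\Q$. Its applications include the essentialness of manifolds of infinite $K$-area and the strong Novikov conjecture for low degree cohomology classes.

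The proof in \cite{Hanke} follows the infinite product construction of \cite{HS1}. One takes a sequence of flatter and flatter Hilbert $A_k$-module bundles and trivializes them with uniformly Lipschitz transition functions. One then assembles them into a bundle over $\prod A_k$, shows that this becomes flat modulo $\bigoplus A_k$, and recovers the individual indices from the exact sequence in $K$-theory. Detailed Lipschitz estimates for almost flat bundles were given by Hunger \cite{Hunger}. Kubota \cite{Kubota} works instead with cocycles of small oscillation, as we shall do, and extends the product argument to manifolds with boundary. A second line of work pushes the index forward along a single quasi-representation of $\pi$. It goes back to Connes, Gromov and Moscovici \cite{CGM}, and was developed with Banach $\KK$-theory by Dadarlat \cite{Dadarlat} and with quantitative $K$-theory in \cite{Kubota}.

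Our proof treats one bundle at a time and uses only $*$-homomorphisms. Fix a finite open cover of $M$, and let $B_\delta$ be the universal $C^*$-algebra generated by unitaries $u_{ij}$ which satisfy the cocycle identity up to an error $\delta$. The usual formula for the projection attached to a cocycle gives an almost projection over $C(M)\otimes B_\delta$. Pairing it with $h$ gives a class $z_\delta\in K_0(B_\delta)$. Every sufficiently flat bundle $E$ defines a representation of $B_\delta$, which sends $z_\delta$ to $\langle[E],h\rangle$. In the inductive limit $\delta\to0$ the cocycle identity is exact, so there $z_\delta$ becomes an image of $\alpha(h)$. If $\alpha(h)=0$, then $z_\delta=0$ for some $\delta$ by continuity of $K_0$, and this is the theorem.

Thus the sequence of bundles, the product algebra with its bundle, the quotient by the direct sum and the exact sequence all drop out. No Lipschitz estimate is made, and neither Banach nor quantitative $K$-theory enters. What takes their place is the definition of $B_\delta$ and one elementary matrix inequality. Continuity of $K_0$ is not an extra input, since the product argument needs it to compute $K_0(\bigoplus A_k)$.

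Several ingredients are borrowed. Passing to a limit in which almost flat data become flat, and then applying the universal property of $C^*_{max}\pi$, is the idea of Hanke and Schick. Universal algebras with softened relations were introduced by Blackadar \cite{Shape}; see also \cite{Farsi}. Exel's use of the soft torus to compare invariants of almost commuting matrices \cite{Exel} is the closest precedent for our use of $B_\delta$. Almost projections built from quasi-representations occur in \cite{Dadarlat}, and the freezing of transition functions to constants occurs in \cite{CD}. Our contribution is to carry out these constructions once, on the universal almost cocycle.

Section \ref{pairing} recalls the textbook facts that we use. Section \ref{Karea} contains the theorem and its proof, and Section \ref{essential} records the consequence for essentialness.

\section{Index pairing for Hilbert module bundles}\label{pairing}

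Throughout, $M$ is a closed connected smooth manifold with fundamental group $\pi$, and $A$ is a unital $C^*$-algebra. All Hilbert $A$-module bundles $E\to M$ are finitely generated. Thus the fibre is $V=qA^n$ for a projection $q\in\Mat_n(A)$, and the transition functions are norm continuous maps to the unitary group of
\[
\End_A(V)=q\Mat_n(A)q\subset\Mat_n(A).
\]
Such a bundle has a class $[E]\in K_0(C(M)\otimes A)$. The Kasparov product with $h\in K_0(M)=\KK(C(M),\C)$ is a homomorphism
\[
\langle-,h\rangle:K_0(C(M)\otimes A)\to K_0(A).
\]
The Mishchenko--Fomenko bundle $L=\widetilde M\times_\pi C^*_{max}\pi$ defines the index map
\[
\alpha:K_0(M)\to K_0(C^*_{max}\pi),\qquad\alpha(h)=\langle[L],h\rangle.
\]
This is the composition of $K_0(M)\to K_0(B\pi)$ with the assembly map. If $M$ is spin and of even dimension, then $\alpha([M]_K)$ is its Rosenberg index.

We need three standard facts; see \cite{Blackadar}, and \cite[Theorem 6.3.2]{RLL} for the second.

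\begin{itemize}
\item[(K1)] \emph{Naturality.} Let $B$ be a unital $C^*$-algebra. A $*$-homomorphism $\rho:B\to\Mat_n(A)$, unital or not, induces maps $K_0(B)\to K_0(A)$ and $K_0(C(M)\otimes B)\to K_0(C(M)\otimes A)$, and $\rho_*\langle c,h\rangle=\langle\rho_*c,h\rangle$.

\item[(K2)] \emph{Continuity.} The functor $K_0$ commutes with inductive limits of sequences of $C^*$-algebras. In particular, a class which vanishes in the limit vanishes at some finite stage.

\item[(K3)] \emph{Almost projections.} Let $a$ be a self-adjoint matrix over a $C^*$-algebra whose spectrum misses $1/2$, as is the case if $\|a^2-a\|<1/4$. The spectral projection $1_{(1/2,\infty)}(a)$ defines a class $[a]$ in $K_0$, natural under $*$-homomorphisms. If $\|a-p\|<1/2$ for a projection $p$, then $[a]=[p]$, because $1/2$ stays outside the spectrum along the segment from $p$ to $a$.
\end{itemize}

We also recall how to pass from transition functions to projections. Let $\cU=(U_1,\dots,U_N)$ be an open cover of $M$. Choose continuous functions $\chi_i\geq0$ with support in $U_i$ and $\sum\chi_i^2=1$. For a $C^*$-algebra $D$ and a family $c$ of continuous maps $c_{ij}:U_i\cap U_j\to D$, put
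\[
P(c)=(\chi_i\chi_jc_{ij})_{i,j}\in\Mat_N(C(M)\otimes D),
\]
where the entries are extended by zero. The norm of a matrix is at most the $\ell^2$-norm of the norms of its entries, and $\sum_{i,j}\chi_i^2\chi_j^2=1$. Hence, for any $b\in\Mat_N(C(M)\otimes D)$ and $t\geq0$,
\begin{equation}\label{norm}
\|b_{ij}(x)\|\leq t\,\chi_i(x)\chi_j(x)\ \text{ for all }i,j,x
\qquad\Longrightarrow\qquad\|b\|\leq t.
\end{equation}

Suppose that $E$ has unitary trivializations $T_i(x):V\to E_x$ for $x\in U_i$, with transition functions $g_{ij}=T_i^*T_j$. Then $J=(\chi_iT_i^*)_i:E\to M\times V^N$ satisfies $J^*J=\id$ and $JJ^*=P(g)$. So $P(g)$ is a projection, and
\begin{equation}\label{class}
[P(g)]=[E]\in K_0(C(M)\otimes A).
\end{equation}

\section{$K$-area and soft cocycles}\label{Karea}

A \emph{holonomy representation} $\cH$ on $E$ is a continuous functor from the path groupoid of $M$ to the unitary isomorphisms between the fibres of $E$. That is, it assigns to each piecewise smooth path $\gamma$ from $x$ to $y$ a unitary $\cH(\gamma):E_x\to E_y$, continuously in $\gamma$ and compatibly with concatenation and reversal. Given a Riemannian metric, $\cH$ is \emph{$\epsilon$-close to the identity at scale $\ell$} if
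\[
\|\cH(\gamma)-\id\|\leq\epsilon\cdot\operatorname{length}(\gamma)
\]
for all loops $\gamma$ of length at most $\ell$.

\begin{defn}[{\cite[Definition 3.5]{Hanke}}]\label{infinite}
A class $h\in K_0(M)\otimes\Q$ has \emph{infinite $K$-area} if, for some Riemannian metric and some $\ell>0$, the following objects exist for every $\epsilon>0$: a unital $C^*$-algebra $A$, a Hilbert $A$-module bundle $E\to M$ with $\langle[E],h\rangle\neq0$ in $K_0(A)\otimes\Q$, and a holonomy representation on $E$ which is $\epsilon$-close to the identity at scale $\ell$.
\end{defn}

As in \cite{CD,Kubota}, we call $E$ \emph{$(\eta,\cU)$-flat} if it has unitary trivializations over the sets $U_i$ whose transition functions satisfy
\[
\|g_{ij}(x)-g_{ij}(y)\|\leq\eta\qquad\text{for all }x,y\in U_i\cap U_j.
\]
The next proposition is the only geometry in the proof.

\begin{prop}\label{cover}
Given a Riemannian metric on $M$ and $\ell>0$, there is a finite open cover $\cU$ with the following property. Every bundle carrying a holonomy representation which is $\epsilon$-close to the identity at scale $\ell$ is $(\epsilon\ell,\cU)$-flat.
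\end{prop}

\begin{proof}
Choose $0<r\leq\ell/4$ below the injectivity radius, and cover $M$ by open balls $U_1,\dots,U_N$ of radius $r$ with centres $x_1,\dots,x_N$. Identify each fibre $E_{x_i}$ unitarily with $V$. For $x\in U_i$ let $T_i(x):V\to E_x$ be the holonomy along the radial geodesic from $x_i$ to $x$. This geodesic depends smoothly on $x$, so $T_i$ is a continuous unitary trivialization. For $x,y\in U_i\cap U_j$ the unitary
\[
g_{ij}(y)^*g_{ij}(x)=T_j(y)^*\,T_i(y)\,T_i(x)^*\,T_j(x)
\]
is the holonomy around the geodesic quadrilateral $x_j\to x\to x_i\to y\to x_j$. This loop has length at most $4r\leq\ell$, so $\|g_{ij}(x)-g_{ij}(y)\|\leq\epsilon\ell$.\footnote{Compatibility with reversal is only a convenience. Without it, the holonomy along a reversed radial geodesic is still within $2r\epsilon$ of $T_i(x)^*$, and the proposition holds with $2\epsilon\ell$ in place of $\epsilon\ell$.}
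\end{proof}

We can now state the theorem.

\begin{thm}[{\cite[Theorem 3.9]{Hanke}}]\label{main}
If $M$ is a closed connected smooth manifold and $h\in K_0(M)\otimes\Q$ has infinite $K$-area, then
\[
\alpha(h)\neq0\in K_0(C^*_{max}\pi)\otimes\Q.
\]
\end{thm}

\begin{cor}[{\cite[Corollary 3.10]{Hanke}}]
The Rosenberg index of a closed connected spin manifold $M$ of even dimension is non-zero whenever $[M]_K$ has infinite $K$-area.
\end{cor}

We shall prove the following integral statement, in which the threshold of flatness is independent of $h$.

\begin{thm}\label{uniform}
For every finite open cover $\cU$ of $M$ there is an $\eta>0$ such that
\[
\langle[E],h\rangle=0\in K_0(A)
\]
for all $h\in K_0(M)$ with $\alpha(h)=0$, all unital $C^*$-algebras $A$ and all $(\eta,\cU)$-flat Hilbert $A$-module bundles $E\to M$.
\end{thm}

Fix $\cU$, and let $\delta$ run through the sequence $\frac15,\frac16,\frac17,\dots$. Let $B_\delta$ be the universal unital $C^*$-algebra generated by unitaries $u_{ij}$, one for each pair $(i,j)$ with $U_i\cap U_j\neq\emptyset$, subject to
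\begin{equation}\label{soft}
u_{ji}=u_{ij}^*,\qquad\|u_{ij}u_{jk}-u_{ik}\|\leq\delta\quad\text{whenever }U_i\cap U_j\cap U_k\neq\emptyset.
\end{equation}
It is obtained by completing the $*$-polynomials in the $u_{ij}$ in the supremum of the operator seminorms of all representations satisfying these relations. The supremum is finite because the generators act as unitaries. For $\delta'\leq\delta$ there is a map $B_\delta\to B_{\delta'}$ preserving the generators. We denote the inductive limit by $B$ and the canonical maps by $\lambda_\delta:B_\delta\to B$.

Regard the $u_{ij}$ as constant functions on $U_i\cap U_j$, and put
\[
a_\delta=P(u)\in\Mat_N(C(M)\otimes B_\delta).
\]
This matrix is self-adjoint, and
\[
(a_\delta^2-a_\delta)_{ik}=\chi_i\chi_k\sum_j\chi_j^2\,(u_{ij}u_{jk}-u_{ik}).
\]
Only triples with $U_i\cap U_j\cap U_k\neq\emptyset$ contribute, so \eqref{soft} and \eqref{norm} give $\|a_\delta^2-a_\delta\|\leq\delta<1/4$. By (K3) we obtain classes $[a_\delta]\in K_0(C(M)\otimes B_\delta)$, compatible with the maps $B_\delta\to B_{\delta'}$. They are universal for almost flat bundles in the following sense.

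\begin{prop}\label{universal}
Let $E$ be a $(\delta/3,\cU)$-flat Hilbert $A$-module bundle with fibre $qA^n$. Then there is a $*$-homomorphism $\rho:B_\delta\to\Mat_n(A)$ with $\rho_*[a_\delta]=[E]$.
\end{prop}

\begin{proof}
Pick a point $x_{ij}=x_{ji}$ in each non-empty $U_i\cap U_j$, and put $v_{ij}=g_{ij}(x_{ij})$. Then $v_{ji}=v_{ij}^*$, and $\|v_{ij}-g_{ij}(x)\|\leq\delta/3$ on $U_i\cap U_j$. Comparing with the identity $g_{ij}(x)g_{jk}(x)=g_{ik}(x)$ at a point of $U_i\cap U_j\cap U_k$ gives $\|v_{ij}v_{jk}-v_{ik}\|\leq\delta$. Hence $u_{ij}\mapsto v_{ij}$ defines a $*$-homomorphism $\rho:B_\delta\to q\Mat_n(A)q\subset\Mat_n(A)$. It takes $a_\delta$ to $P(v)$, and by \eqref{norm}
\[
\|P(v)-P(g)\|\leq\delta/3<1/2.
\]
Now (K3) and \eqref{class} give $\rho_*[a_\delta]=[P(g)]=[E]$.
\end{proof}

In the limit, the universal class is induced from the Mishchenko--Fomenko bundle.

\begin{prop}\label{limit}
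There is a $*$-homomorphism $\phi:C^*_{max}\pi\to B$ with $(\lambda_\delta)_*[a_\delta]=\phi_*[L]$ for all $\delta$.
\end{prop}

\begin{proof}
The images of the $u_{ij}$ in $B$ satisfy \eqref{soft} for every $\delta$, and therefore form an exact cocycle. They are the transition functions of a Hilbert $B$-module bundle $W$ with fibre $B$, and $[W]=(\lambda_\delta)_*[a_\delta]$ by \eqref{class}.

These transition functions are constant, so $W$ is associated with a principal bundle for the group $\U(B)$ with the discrete topology. By covering space theory, $W\cong\widetilde M\times_\pi B$ for a homomorphism $\pi\to\U(B)$. This homomorphism extends to a unital $*$-homomorphism $\phi:C^*_{max}\pi\to B$. Then $W\cong L\otimes_\phi B$, that is, $[W]=\phi_*[L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\alpha(h)=0$, and consider the compatible classes
\[
z_\delta=\langle[a_\delta],h\rangle\in K_0(B_\delta).
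\]
By (K1) and Proposition \ref{limit}, their common image in $K_0(B)$ is $\phi_*\alpha(h)=0$. By (K2), $z_\delta=0$ for all sufficiently small $\delta$. The group $K_0(M)$ is finitely generated, hence so is $\ker\alpha$, and one $\delta$ serves for all $h\in\ker\alpha$. Put $\eta=\delta/3$. If $E$ is $(\eta,\cU)$-flat, then Proposition \ref{universal} and (K1) give
\[
\langle[E],h\rangle=\langle\rho_*[a_\delta],h\rangle=\rho_*z_\delta=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the metric and the scale $\ell$ from Definition \ref{infinite}, the cover $\cU$ from Proposition \ref{cover}, and $\eta$ from Theorem \ref{uniform}. For $\epsilon=\eta/\ell$ the definition provides an $(\eta,\cU)$-flat bundle $E$ with $\langle[E],h\rangle\neq0$ in $K_0(A)\otimes\Q$. If $\alpha(h)$ vanished rationally, a non-zero multiple of $h$ would come from an integral class in $\ker\alpha$. This class pairs to zero with $[E]$ by Theorem \ref{uniform}, a contradiction.
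\end{proof}

\section{Essentialness and the reduced group $C^*$-algebra}\label{essential}

The introduction of \cite{Hanke} raises the question whether essentialness can be derived from infinite $K$-area without the infinite product construction. Hunger's homological invariance theorem \cite{Hunger}, which is proved by extending almost flat bundles, gives one approach. With the proof above, Hanke's own deduction is free of infinite products as well.

\begin{cor}[{\cite[Theorem 5.2]{Hanke}}]
Let $M$ be oriented and of even dimension, with fundamental class $[M]_H$, and let $f:M\to B\pi$ classify the universal cover. If $h=\ch^{-1}[M]_H\in K_0(M)\otimes\Q$ has infinite $K$-area, then $f_*[M]_H\neq0$ in $H_*(B\pi;\Q)$.
\end{cor}

\begin{proof}
The map $\alpha$ factors through $f_*$, so Theorem \ref{main} gives $f_*h\neq0$ in $K_0(B\pi)\otimes\Q$. The Chern character is a natural rational isomorphism, hence $f_*[M]_H=\ch(f_*h)\neq0$.
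\end{proof}

The maximal completion was used exactly once, to extend the homomorphism $\pi\to\U(B)$ in Proposition \ref{limit}. Our argument therefore gives no information on the analogue of Theorem \ref{main} for $C^*_{red}\pi$, about which \cite{Hanke} also asks.

\end{document}
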